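# Disorder Shifts the Supratransmission Threshold of a Nonlinear Periodic Structure

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a finite chain of damped hardening oscillators with random grounding springs, forced harmonically at one end above its pass band. Earlier computations suggested that disorder leaves the supratransmission threshold unchanged on average, and the accompanying threshold formula retains one harmonic and one nonlinear unit. Here we treat the full equations, for any length and coupling strength. Without damping, the threshold is given by an exact max–min formula, and the response is stable until it ends in a saddle-node bifurcation. Subcritical damping cannot lower this threshold. For zero or sufficiently light damping, the logarithm of the threshold is a strictly concave function of the stiffnesses. Every zero-mean disorder therefore lowers the geometric mean of the threshold, and uniform disorder lowers its median. The arithmetic mean moves at second order in the disorder strength. For weak coupling it rises deep in the stop band and falls near the band edge of a long chain, with explicit coefficients in both limits.

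## 1. Introduction

A periodic structure forced in a stop band confines small vibrations to the neighborhood of the source. If the structure is nonlinear, the confined response may disappear at a critical force, beyond which energy reaches distant units. This is *supratransmission* [1]. Switches and filters based on it are built from imperfect units, so one needs to know how the critical force is distributed over nominally identical structures.

Maniadis, Kopidakis and Aubry [2] associated the threshold with a turning point of the periodic response. Susanto [3] established the saddle-node and the stability of the lower branch for an ordered discrete nonlinear Schrödinger chain at large detuning. The turning point need not be decisive in every lattice: with purely nonlinear coupling, an instability may come first [4]. Garrido, Komorowski, Lebowitz and Olla [5] constructed stable periodic states of anharmonic chains uniformly in length. They require a small anharmonicity with bounded second derivative and do not locate a threshold. For disordered chains forced inside the pass band, Johansson et al. [6] computed thresholds of individual realizations.

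The closest work is that of Yousefzadeh and Phani [7], which continues their study of ordered chains [8]. From ensembles of 1500 ten-unit chains, they concluded that stiffness disorder does not change the average threshold. They also derived a closed-form estimate by keeping one harmonic and a cubic force in the driven unit only. We know of no later result that settles the effect of disorder on the threshold.

We answer three questions for the full equations of their hardening chain.

1. *Where is the first instability?* Without damping it is a saddle-node, at a force given by an exact formula. Damping cannot bring it forward.
2. *Does disorder change the typical threshold?* It always lowers it, in the sense of the geometric mean and, for uniform disorder, the median.
3. *Is the mean threshold invariant?* No. Its shift is of second order and changes sign with frequency.

The starting point is that, above the pass band, the undamped problem on half a forcing period is an order-preserving boundary value problem with a convex nonlinearity. The tools we then apply are classical: minimal solutions [9], max–min formulas for folds [10], Talenti's comparison [11], Krein's central stability zone [12], and the logarithmic substitution behind Kingman's convexity theorem [13].

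Section 2 presents the model. Section 3 treats a single realization and Section 4 treats ensembles. Section 5 gives closed-form bounds and applies the theory to the structure of [7]. Proofs are in the appendices.

## 2. Governing Equations and the Onset of Transmission

The chain has $N\ge2$ units and obeys

$$
\ddot u_n+2\zeta\dot u_n+\kappa_nu_n+k_c\Delta^2(u_n)+g(u_n)=F\delta_{n1}\cos\Omega t. \tag{1}
$$

Here $\Delta^2(u_n)=\sum_{m\sim n}(u_n-u_m)$, summed over the $d_n$ neighbors of unit $n$, so both ends are free. The grounding stiffnesses are $\kappa_n=\omega_0^2(1+\delta k_n)>0$, and $C=k_c/\omega_0^2>0$ is the strength of coupling.

We assume that $g$ is smooth and odd, with

$$
g'(0)=0,\qquad g'''>0, \tag{2}
$$

and write $k_3=g'''(0)/6$. Then $g'$ is even and convex. On $s>0$, the function $g$ is increasing and strictly convex, and $g(s)/s$ is increasing, convex and unbounded.

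Put $v_n=(-1)^nu_n$ and $c(t)=\cos\Omega t$. Equation (1) becomes

$$
-\ddot v-2\zeta\dot v=Kv+g(v)+Fe_1c, \tag{3}
$$

where $K_{nn}=\kappa_n+d_nk_c$ and $K_{n,n\pm1}=k_c$. Functions, products and inequalities of vectors are understood componentwise. The matrix $K$ has nonnegative entries, and its eigenvalues are the squared natural frequencies $0<\omega_1^2\le\dots\le\omega_N^2$. Forcing above the pass band means that $\kappa$ belongs to the convex set

$$
\mathcal K=\{\kappa\in(0,\infty)^N:\ \omega_N(\kappa)<\Omega\}.
$$

Let $T=2\pi/\Omega$ and $I=(-T/4,T/4)$. We call a function *symmetric* if $v(t+T/2)=-v(t)$, as is the case for the response that grows from rest. A periodic solution is *stable* if all solutions of its variational equation are bounded ($\zeta=0$) or decay exponentially ($\zeta>0$).

The *threshold* $F_{th}(\zeta,\kappa)$ is the supremum of those $\bar F$ for which a continuous family of stable symmetric solutions, starting from $v=0$, exists for $0\le F<\bar F$.

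## 3. Transmission Threshold of a Single Realization

### 3.1. The First Instability Is a Saddle-Node

Call $w\in C^2(\bar I;\mathbb R^N)$ a *supersolution at force $F$* if

$$
w\ge0,\qquad w(\pm T/4)=0,\qquad -\ddot w\ge Kw+g(w)+Fe_1c\quad\text{on } I.
$$

**Theorem 1.** *Let $\zeta=0$ and $\kappa\in\mathcal K$. The threshold equals*

$$
F^*(\kappa)=\max_w\ \inf_{t\in I}\ \frac{[-\ddot w-Kw-g(w)]_1(t)}{\cos\Omega t}, \tag{4}
$$

*where $w$ ranges over the supersolutions at zero force. It is positive, finite and smooth in $\kappa$. For $0\le F<F^*$, the response $v^F$ is even in $t$, increases with $F$ on $I$, and is stable. At $F^*$ it ends in a nondegenerate saddle-node $v^*$.*

Thus no oscillatory, period-doubling or symmetry-breaking linear instability precedes the turning point. Every trial function in (4) gives a guaranteed lower bound.

### 3.2. Damping Cannot Lower the Threshold

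**Theorem 2.** *Let $\kappa\in\mathcal K$.*

(a) *For every $0\le\zeta<\omega_1$, we have $F_{th}(\zeta,\kappa)\ge F^*(\kappa)$. For $F<F^*$, the peak displacement of each unit is at most its undamped value.*

(b) *For sufficiently small $\zeta$, uniformly on compact subsets of $\mathcal K$, the threshold is a nondegenerate saddle-node and is smooth in $(\zeta,\kappa)$. Moreover, $F_{th}=F^*+O(\zeta^2)$, together with its $\kappa$-derivatives.*

An increase of the threshold with damping was reported numerically in [7, 8]. Part (a) proves the comparison with the undamped chain over the whole underdamped range. Theorems 1 and 2 are proved in Appendices A and B.

## 4. Transmission Thresholds in Disordered Structures

Let the $\delta k_n$ be random variables, not all zero, with $\mathbb E\,\delta k_n=0$ and $|\delta k_n|\le D<1$. They may be correlated. We assume

$$
\Omega^2>\omega_0^2(1+D)+4k_c,
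$$

so that every realization lies in $\mathcal K$. We denote by $F_0$ the threshold of the ordered chain with the same damping.

### 4.1. Disorder Lowers the Typical Threshold

**Theorem 3.** *The function $\log F^*$ is strictly decreasing in each $\kappa_n$ and has a negative definite Hessian throughout $\mathcal K$. On each compact subset of $\mathcal K$, the same holds for $\log F_{th}(\zeta,\cdot)$ when $\zeta$ is sufficiently small.*

**Corollary 4.** *For zero or sufficiently small damping:*

(a) *$\exp(\mathbb E\log F_{th})<F_0$. This geometric mean decreases strictly as the disorder is scaled up from zero.*

(b) *If the $\delta k_n$ are independent and uniform on $[-D,D]$, then $\mathbb P(F_{th}<F_0)>1/2$.*

(c) *Every threshold lies between those of the ordered chains with stiffnesses $\omega_0^2(1\pm D)$.*

*Proof.* Put $\ell(\delta k)=\log(F_{th}/F_0)$. The function $s\mapsto\mathbb E\,\ell(s\,\delta k)$ is strictly concave on $[0,1]$, with zero value and slope at $s=0$. This gives (a).

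Strict concavity gives $\ell(\delta k)+\ell(-\delta k)<0$ for $\delta k\ne0$, so at least one member of each mirror pair has a threshold below $F_0$. Both members do if $\delta k\neq 0$ is orthogonal to $\nabla\ell(0)$, and hence on a set of positive probability. This gives (b).

Part (c) follows from monotonicity. ∎

The same convexity controls the response below the threshold. Let $E_n$ be the time average of $(u_n/F)^2$, the energy measure used in [7].

**Proposition 5.** *Let $\zeta=0$, and let $F>0$ be below the threshold of the chain with stiffness $\omega_0^2(1+D)$. For every $n$, the average $\mathbb E\,E_n$ is at least the value of $E_n$ in the ordered chain.*

This is a nonlinear counterpart of the disorder-enhanced transmission in linear band gaps [14]. Theorem 3 and Proposition 5 are proved in Appendix C.

### 4.2. The Shift of the Mean Changes Sign with Frequency

Take independent uniform disorder, with zero or small damping. Odd moments vanish, so Taylor's formula gives

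$$
\frac{\mathbb E\,F_{th}}{F_0}=1+S\left(\frac DC\right)^2+O(D^4),\qquad
S=\frac{k_c^2}{6F_0}\sum_{n=1}^N\frac{\partial^2F_{th}}{\partial\kappa_n^2}, \tag{5}
$$

with derivatives taken at the ordered chain. We measure the distance from the band edge by $\eta>0$, where

$$
\Omega^2=\omega_0^2+k_c(4+\eta^2).
$$

**Theorem 6.** *For fixed $N$, $\eta$, $\omega_0$ and $g$, the limit $S_N(\eta)=\lim_{C\to0}\lim_{\zeta\to0}S$ exists and is independent of $\omega_0$ and $g$. It satisfies*

$$
\eta^4S_N(\eta)\to\frac18\qquad(\eta\to\infty,\ N\text{ fixed}), \tag{6}
$$

$$
\eta^3S_N(\eta)\to-\frac1{21}\qquad(\eta\to0,\ N\eta\to\infty). \tag{7}
$$

*Hence, in a sufficiently long chain with sufficiently weak coupling and light damping, weak disorder strictly raises the mean threshold at some frequencies and strictly lowers it at others.*

The limit (6) reflects the familiar $3/2$-power law for the threshold of one oscillator (see, e.g., [6]). The limit (7) is a collective effect of about $1/\eta$ units. The proof is in Appendix D.

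The ensembles of [7] have $\eta^2\approx6.6$ and $D/C=2$ at $\Omega=1.30$. For orientation only, (6) suggests a shift of the order of one percent there. This is much smaller than the scatter between realizations, which is of first order in $D$. The invariance reported in [7] is therefore a good approximation at those parameters, but it is not exact.

## 5. Prediction of the Onset of Transmission

### 5.1. Closed-Form Bounds

Let $\alpha=1/[(\Omega^2-K)^{-1}]_{11}$ be the dynamic stiffness at the driven unit. For $0<\gamma<\Omega^2-\omega_N^2$, define $s_\gamma>0$ by $g(s_\gamma)=\gamma s_\gamma$.

**Proposition 7.** *For every $\kappa\in\mathcal K$ and every such $\gamma$,*

$$
\frac{s_\gamma}{\max_n[(\Omega^2-\gamma-K)^{-1}]_{n1}}\ \le\ F^*\ <\ \frac{4\,\alpha^{3/2}}{9\sqrt{k_3}}, \tag{8}
$$

*where the upper bound assumes $g(s)\ge k_3s^3$ for $s\ge0$.*

The upper bound is the undamped threshold of the one-harmonic, semi-linear model of [7], so that model always overestimates under this assumption. By Theorem 2, the lower bound also holds for all $\zeta<\omega_1$. For a cubic force and weak coupling, the ratio of the best lower bound to the upper bound tends to $\sqrt3/2$.

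### 5.2. Application to the Magnetic Structure

The nonlinear force in [7] is

$$
g(u)=0.027\,[\phi(1-u)-\phi(1+u)]-k_1u,\qquad \phi(x)=x(x^2+r^2)^{-3/2},
$$

with $r=0.1$, $k_1\approx0.105$, $\omega_0^2=1+k_1$ and $C=0.05$. It satisfies (2) for $|u|\le0.82$. Appendix E shows that the response stays in this interval up to the saddle-node whenever $D\le0.1$ and $1.20\le\Omega\le1.34$. Theorems 1–3 and their consequences thus apply to the untruncated magnetic force in a range that includes the ensembles at $\Omega=1.30$.

## 6. Concluding Remarks

Above the pass band of a hardening chain, the supratransmission threshold can be characterized without truncating harmonics or confining the nonlinearity. Its logarithm is strictly concave in the stiffnesses. Disorder therefore lowers the typical threshold, while the mean can move either way.

The results have three limits. We locate the end of the stable confined response but do not describe the subsequent motion, so the reduction of transmitted energy observed above the threshold in [7] remains a numerical finding. Except in Theorem 2(a), the admissible damping is not quantified, and we have not verified that it includes the value $\zeta=0.005$ used there. Finally, softening chains forced below the pass band lack the order structure used here.

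## Appendix A. Derivation of the Undamped Threshold

Let $\zeta=0$ and $\langle y,z\rangle=\int_Iy\cdot z\,dt$, with norm $\|\cdot\|$. Even symmetric solutions of (3) correspond to even solutions on $I$ that vanish at $\pm T/4$. Let $\mathcal G$ be the Dirichlet inverse of $-\partial_t^2$ on $I$. It preserves order.

**Minimal solutions.** If a supersolution at force $F\geq 0$ exists, the iterates

$$
v^{(0)}=0,\qquad v^{(j+1)}=\mathcal G\big(Kv^{(j)}+g(v^{(j)})+Fe_1c\big) \tag{A.1}
$$

increase and stay below it. They converge to a solution $v^F$ that lies below every supersolution. In particular, $v^F$ increases with $F$. For $F>0$, its components are even, positive and strictly concave, with nonzero end slopes.

Let $F^*$ be the supremum of the forces that admit a supersolution. For $\gamma$ as in Section 5.1, the matrix $(\Omega^2-\gamma-K)^{-1}$ has positive entries, by its Neumann series. Put $W=F(\Omega^2-\gamma-K)^{-1}e_1$. If $\max_nW_n\le s_\gamma$, then $g(Wc)\le\gamma Wc$, so $Wc$ is a supersolution. This proves the lower bound in (8). It also shows that $F^*>0$ and that $v^F\to0$ as $F\to0$.

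Multiplying (3) by $c$ and integrating gives, for any nonnegative solution,

$$
\Omega^2\int_Iv_nc\ \ge\ \int_Ig(v_n)c+F\delta_{n1}\int_Ic^2 .
$$

Jensen's inequality and the superlinear growth of $g$ bound both $F$ and $\int v_nc$. Concavity then bounds $\max v_n$. Hence $F^*<\infty$, and $v^F$ increases to a solution $v^*$ at force $F^*$. This shows that $F^*$ is given by (4).

**The lowest eigenvalue.** Let $\lambda(v)$ be the lowest Dirichlet eigenvalue of

$$
L_v=-\partial_t^2-K-\operatorname{diag}g'(v).
$$

The couplings are positive and connect all units. By the Perron–Frobenius (Krein–Rutman) theorem, $\lambda(v)$ is simple and has a positive eigenfunction $\psi$.

Let $v\ge0$ be a solution at force $F$ and $w$ a supersolution at force $F'$. Subtract the two relations and pair with $\psi$:

$$
\lambda(v)\langle\psi,w-v\rangle\ \ge\ \langle\psi,\,g(w)-g(v)-g'(v)(w-v)\rangle+(F'-F)\langle\psi,e_1c\rangle. \tag{A.2}
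$$

The first term on the right is positive unless $w=v$. Three facts follow.

- **(i)** $\lambda(v^F)>0$ for $F<F^*$. Take $v=v^F$ and $w=v^*$.
- **(ii)** If $\lambda(v)>0$, then $v=v^F$. Take $w=v^F\le v$.
- **(iii)** If $\lambda(v)=0$, then $F=F^*$, and $v$ is the only supersolution at that force.

By (i), (ii) and the implicit function theorem, $v^F$ is continuous in $F$. By continuity, $\lambda(v^*)\ge0$. If it were positive, the implicit function theorem would continue $v^*$ as a positive solution beyond $F^*$. Hence $\lambda(v^*)=0$.

**Odd perturbations.** On symmetric functions, $L_{v^*}$ splits into even and odd parts, and the even part was just treated. Odd symmetric functions are determined on $(0,T/4)$ and satisfy $y(0)=\dot y(T/4)=0$.

Put $P=K+\operatorname{diag}g'(v^*)$. Let $y$ maximize the quotient $\int y\cdot Py\,\big/\int|\dot y|^2$ on $(0,T/4)$, subject to $y(0)=0$. We may take $y\ge0$. Its Euler equation and the condition $\dot y(T/4)=0$ make each component concave and nondecreasing.

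Each $g'(v_n^*)$ is strictly decreasing on $(0,T/4)$. The reflected function $y(T/4-t)$ therefore has a strictly larger quotient. That function vanishes at $T/4$, so its quotient is at most $1$, because $\lambda(v^*)=0$. Thus $L_{v^*}$ is positive definite on odd symmetric functions.

**The saddle-node.** On symmetric functions, $L_{v^*}\ge0$ and its kernel is spanned by $\psi$. Both $\langle\psi,e_1c\rangle$ and $\langle\psi,g''(v^*)\psi^2\rangle$ are positive. By Lyapunov–Schmidt reduction, the nearby symmetric solutions form a single curve,

$$
v=v^*+s\psi+O(s^2),\qquad
F=F^*-\frac{\langle\psi,g''(v^*)\psi^2\rangle}{2\langle\psi,e_1c\rangle}\,s^2+O(s^3).
$$

This nondegenerate fold depends smoothly on parameters. Under a small change of $\kappa$ it remains even and positive, with $\lambda=0$, so (iii) identifies it with the new $(v^*,F^*)$. Hence $v^*$ and $F^*$ are smooth in $\kappa$.

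For $F<F^*$, the operator $L_{v^F}$ is positive definite on symmetric functions, since $v^F\le v^*$ and $v^F\neq v^*$ in every component. Any continuous symmetric family starting from rest therefore coincides with $v^F$ and cannot pass $F^*$. Stability, the remaining claim of Theorem 1, is proved in Appendix B.

## Appendix B. Influence of Damping and Proof of Stability

For a continuous symmetric scalar function $y$, let $y^\#$ be the rearrangement of $|y|$ on $I$ that is even and nonincreasing in $|t|$. Define

$$
M_y(s)=\max_{E\subset I,\ |E|=s}\int_E|y|=\int_{-s/2}^{s/2}y^\#.
$$

Then $M_{y+z}\le M_y+M_z$, with equality if $y$ and $z$ are nonnegative, even and nonincreasing in $|t|$ on $I$.

We use the Hardy–Littlewood inequality $\int_I|yz|\le\int_Iy^\#z^\#$ and the Pólya–Szegő inequality [15]. The latter gives $y^\#\in H_0^1(I)$ and $\|\partial_ty^\#\|\le\|\dot y\|$ for symmetric $y\in H^1$. It applies because $y$ vanishes at two points half a period apart.

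Let $\mathcal G_\zeta$ be the inverse of $-\partial_t^2-2\zeta\partial_t$ on symmetric functions. The first lemma adapts Talenti's argument [11].

**Lemma B.1.** *Let $w\ge0$ be continuous, even and nonincreasing in $|t|$ on $I$. If $M_y\le M_w$, then $(\mathcal G_\zeta y)^\#\le\mathcal Gw$ for every $\zeta\ge0$.*

*Proof.* Put $z=\mathcal G_\zeta y$. For $\tau>0$, let $m(\tau)$ be the measure of $\{z>\tau\}$ in one full period. By symmetry, it is also the measure of $\{|z|>\tau\}$ in $I$.

Almost every $\tau\in(0,\max z)$ is a regular value. For such $\tau$, the set $\{z>\tau\}$ is a finite union of arcs, with at least two endpoints. Integrate the equation for $z$ over these arcs. The damping term drops out, because $z=\tau$ at every endpoint. Thus

$$
\sum_{z=\tau}|\dot z|=\int_{\{z>\tau\}}y\le M_w(m(\tau)),\qquad
-m'(\tau)=\sum_{z=\tau}\frac1{|\dot z|}.
$$

The Cauchy–Schwarz inequality gives $4\le-m'M_w(m)$. Since $m$ is monotone, integration yields

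$$
\tau\le\frac14\int_{m(\tau)}^{T/2}M_w(s)\,ds=(\mathcal Gw)\big(m(\tau)/2\big).
$$

If $z^\#(t)>\tau$, then $|t|\le m(\tau)/2$, and so $(\mathcal Gw)(t)\ge\tau$. ∎

The second lemma is a version of Krein's criterion [12].

**Lemma B.2.** *Let $P(t)$ be a continuous, $T/2$-periodic, real symmetric, positive definite matrix. Suppose that $-\partial_t^2-P$ has at most $j$ nonpositive eigenvalues on symmetric functions. Then $\ddot y+Py=0$ has $N-j$ independent solutions with $y(t+T/2)=e^{i\theta}y(t)$, each for some $\theta\in(0,\pi)$.*

*Proof.* Let $\mu_1(\theta)\le\mu_2(\theta)\le\cdots$ be the eigenvalues of $-\partial_t^2-P$ under this boundary condition. They are continuous in $\theta$. Constant trial vectors give $\mu_N(0)<0$, while $\mu_{j+1}(\pi)>0$. Each of $\mu_{j+1},\dots,\mu_N$ therefore vanishes somewhere in $(0,\pi)$. Coincident zeros give a kernel of the corresponding dimension, and distinct values of $\theta$ give independent solutions. ∎

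**Existence for $F<F^*$.** Fix $\bar F\in(0,F^*)$ and put $\bar v=v^{\bar F}$. Let $\mathcal C$ be the closed set of symmetric $H^1$ functions $z$ with $z_n^\#\le\bar v_n$ for all $n$. For $0\le F\le\bar F$, define

$$
\Phi(z)=\mathcal G_\zeta\big(Kz+g(z)+Fe_1c\big).
$$

If $z\in\mathcal C$, the function $M$ of each component in parentheses is bounded by that of the same component of $K\bar v+g(\bar v)+\bar Fe_1c$. Lemma B.1 then gives $\Phi(\mathcal C)\subset\mathcal C$.

Since $\lambda(\bar v)>0$, there is $\rho<1$ such that $\langle Y,(K+g'(\bar v))Y\rangle\le\rho\|\dot Y\|^2$ on $H_0^1(I)$. Take $Y_n=y_n^\#$ and apply the two rearrangement inequalities. For all symmetric $y$ and all $z\in\mathcal C$, this gives

$$
\langle y,(K+g'(z))y\rangle\le\rho\|\dot y\|^2. \tag{B.1}
$$

For $z,\tilde z\in\mathcal C$, convexity of $g'$ gives $g(z)-g(\tilde z)=q\,(z-\tilde z)$ with $0\le q\le\frac12[g'(z)+g'(\tilde z)]$. So $K+q$ is positive and also obeys (B.1). Put $h=\Phi(z)-\Phi(\tilde z)$ and pair its equation with $h$. The damping term integrates to zero, leaving

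$$
\|\dot h\|^2=\langle h,(K+q)(z-\tilde z)\rangle\le\rho\,\|\dot h\|\,\|\dot z-\dot{\tilde z}\|.
$$

Thus $\Phi$ is a contraction. Its fixed point $z$ is continuous in $F$, vanishes at $F=0$, and equals $v^F$ when $\zeta=0$. Taking $\bar F=F$ gives the bound on peak displacements.

**Stability.** Multiplying perturbations of $z$ by $e^{\zeta t}$ turns the variational equation into $\ddot y+Py=0$, with

$$
P=K+\operatorname{diag}g'(z)-\zeta^2.
$$

This matrix is $T/2$-periodic, and it is positive definite for $\zeta<\omega_1$. By (B.1), Lemma B.2 applies with $j=0$. The resulting $N$ solutions and their complex conjugates form a basis of bounded solutions. All perturbations are therefore $O(e^{-\zeta t})$. This completes Theorems 1 and 2(a).

**Light damping.** The undamped arc from $F=0$ to $F^*$ is compact, and it is regular except at its nondegenerate fold. For small $\zeta$ it therefore persists, with a single nondegenerate fold whose force is smooth in $(\zeta,\kappa)$. Time reversal makes that force even in $\zeta$. It remains to prove stability up to the fold.

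On the closed undamped arc, the second eigenvalue of $-\partial_t^2-P$ on symmetric functions is positive. This persists for small $\zeta$. Lemma B.2 with $j=1$ gives $N-1$ nonreal conjugate pairs of half-period Floquet multipliers, of modulus $e^{-\zeta T/2}$. By Liouville's formula, the remaining two multipliers have product $e^{-\zeta T}$. They are either conjugate or both real. For $\zeta>0$, a multiplier can therefore reach the unit circle only at $\pm1$.

The value $-1$ corresponds to a symmetric null vector, which exists only at the fold. The value $+1$ does not occur on the closed undamped arc: the multipliers are nonreal before the fold, and the remaining pair is $(-1,-1)$ at the fold. By compactness it does not occur for small $\zeta$ either. The response is stable at $F=0$, so it is stable up to the fold. This proves Theorem 2(b).

## Appendix C. Concavity of the Logarithm of the Threshold

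Vary the stiffnesses along $\kappa+\epsilon b$. Write $v=v^*$, $F=F^*$, $L=L_{v^*}$ and $w=\partial_\epsilon v^*$. Let $F_1$ and $F_2$ be the first two $\epsilon$-derivatives of $F^*$, and normalize $\langle\psi,e_1c\rangle=1$. Differentiating (3) gives

$$
Lw=bv+F_1e_1c,\qquad L\,\partial_\epsilon w=g''(v)w^2+2bw+F_2e_1c.
$$

Pairing with $\psi$ gives

$$
F_1=-\langle\psi,bv\rangle,\qquad F_2=-\langle\psi,g''(v)w^2+2bw\rangle. \tag{C.1}
$$

The first formula proves strict monotonicity.

Put $\xi=w/v$. This is smooth on $\bar I$, since $v$ has simple zeros at the ends and $w$ vanishes there. Direct expansion gives the Picone-type identity

$$
L(v\xi^2)-2\xi L(v\xi)+\xi^2Lv=-\Gamma,\qquad
\Gamma_n=2v_n\dot\xi_n^2+k_c\sum_{m\sim n}v_m(\xi_m-\xi_n)^2.
$$

Pair it with $\psi$. The first term drops out, and $Lv=g(v)-vg'(v)+Fe_1c$. Use the result to eliminate $\langle\psi,bw\rangle$ from (C.1):

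$$
F_2-\frac{F_1^2}{F}=-\langle\psi,\Gamma\rangle-\big\langle\psi,\,[v^2g''(v)-vg'(v)+g(v)]\,\xi^2\big\rangle
-F\int_I\psi_1c\Big(\xi_1-\frac{F_1}{F}\Big)^2dt. \tag{C.2}
$$

The left side is $F\,\partial_\epsilon^2\log F^*$. The function $s^2g''-sg'+g$ vanishes at $s=0$ and has derivative $sg''+s^2g'''>0$ for $s>0$. All three terms on the right of (C.2) are therefore nonpositive.

If their sum vanishes, then $\xi=0$ and $F_1=0$. The equation for $w$ then gives $bv=0$, so $b=0$. The Hessian is thus negative definite. Theorem 2(b) extends both conclusions to light damping, which proves Theorem 3.

For Proposition 5, put $x_n=\log v_n^F$ on $I$. Dividing (3) by $v_n^F$ gives

$$
\ddot x_n+\dot x_n^2+K_{nn}+k_c\sum_{m\sim n}e^{x_m-x_n}+e^{-x_n}g(e^{x_n})+F\delta_{n1}c\,e^{-x_n}=0.
$$

Every term is convex in $(x,\kappa)$. By Jensen's inequality, $w=\exp(\mathbb E\,x)$ is a supersolution for the ordered chain. It has the required regularity because $v^F/c$ is smooth and positive on $\bar I$, uniformly over the ensemble. The ordered response therefore lies below $w$. Since $w_n^2\le\mathbb E\,(v_n^F)^2$, the proposition follows.

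## Appendix D. Derivation of the Shift of the Mean

### D.1. Weak-Coupling Limit

By Theorem 2(b), we may set $\zeta=0$. Write $\Omega^2-K=k_cA$. The matrix $A$ has off-diagonal entries $-1$ and diagonal entries $a_n$. In the ordered chain, $a_n=2+\eta^2$ in the interior and $a_n=3+\eta^2$ at the ends.

Put $\theta=\Omega t$ and $\beta=3k_3/4$, and scale

$$
v=(k_c/\beta)^{1/2}\tilde v,\qquad \tilde v=x\cos\theta+k_c\,r(\theta),\qquad F=k_c^{3/2}\beta^{-1/2}f,
$$

where $r$ is even, symmetric and orthogonal to $\cos\theta$. Equation (3) becomes

$$
-\Omega^2(r_{\theta\theta}+r)+A\tilde v=\tfrac43\tilde v^3+fe_1\cos\theta+O(\sqrt{k_c}),
$$

with a remainder that is smooth in $\sqrt{k_c}$ and $\tilde v$. The implicit function theorem solves the higher-harmonic part for $r$. The $\cos\theta$ part is then a smooth perturbation of

$$
Ax=x^3+fe_1. \tag{D.1}
$$

Since $A^{-1}$ has positive entries, the minimal-solution argument and (A.2) apply to (D.1), with $A$ in place of $-\partial_t^2-K$. There is a unique positive fold $(x,f^*)$ with a positive null vector $p$ of $\mathcal L=A-3\operatorname{diag}x^2$. It is nondegenerate, $\mathcal L\ge0$, and $x$ is the only nonnegative supersolution at $f^*$.

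For small $k_c$ this fold persists, with a positive solution and a positive null vector. By (iii), it is the threshold of the full equations. The scaled threshold therefore converges to $f^*$, together with its $a$-derivatives, and

$$
S_N(\eta)=\frac1{6f^*}\sum_{m=1}^Nf_m'',\qquad f_m''=\frac{\partial^2f^*}{\partial a_m^2}. \tag{D.2}
$$

### D.2. Far from the Pass Band

Scale $x=\eta\tilde x$, $a=\eta^2\tilde a$ and $f=\eta^3\tilde f$, so that the coupling becomes $\eta^{-2}$. At zero coupling there is a nondegenerate fold with $\tilde x_n=0$ for $n\ge2$ and $\tilde f=2(\tilde a_1/3)^{3/2}$.

It persists for large $\eta$. On $n\ge2$, both the solution and the null vector solve positive definite systems with nonpositive off-diagonal entries and a nonzero, nonnegative source. They are therefore positive, and this fold is $f^*$. Hence $\sum_mf_m''/f^*=\frac34\eta^{-4}(1+o(1))$, which proves (6).

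### D.3. Near the Band Edge

Let $\eta\to0$ and $N\eta\to\infty$. Below, $B$ denotes constants independent of $\eta$ and $N$. With $x_0=f^*-x_1$ and $x_{N+1}=-x_N$, equation (D.1) reads

$$
x_{n-1}+x_{n+1}=(2+\eta^2)x_n-x_n^3,\qquad 1\le n\le N.
$$

**Uniform decay.** Let $J=\lceil10/\eta\rceil$. Test $\mathcal L\ge0$ with the vector equal to $\sin[\pi(n-1)/J]$ for $1\le n\le J+1$ and zero elsewhere. This gives an index $j\le J$ with

$$
3x_j^2\le\eta^2+\pi^2/J^2\le1.1\,\eta^2.
$$

Put $z_n=x_je^{-3\eta(n-j)/4}$. For small $\eta$ and $n>j$, we have $(Az)_n\ge0.4\,\eta^2z_n\ge z_n^3$. Replacing $x_n$ by $\min(x_n,z_n)$ for $n>j$ therefore gives a supersolution at $f^*$. By uniqueness, $x_n\le z_n$ for $n\ge j$.

For $1\le m<j$, the inequality $Ax\ge0$ and the discrete maximum principle give

$$
x_j\ge x_m\,\frac{\sinh\vartheta(N+\frac12-j)}{\sinh\vartheta(N+\frac12-m)}\ge\frac{x_m}B,\qquad 2\cosh\vartheta=2+\eta^2.
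$$

Altogether,

$$
x_n\le B\eta\,e^{-3\eta n/4}. \tag{D.3}
$$

Normalize $p$ by $p_1=\eta/2$, and set $p_0=-p_1$ and $p_{N+1}=-p_N$. It satisfies

$$
y_{n-1}+y_{n+1}=(2+\eta^2-3x_n^2)y_n.
$$

Let $q$ be the solution of this recurrence with $q_0=q_1=1$. Then $q_np_{n+1}-q_{n+1}p_n=\eta$.

Since $\sum_nx_n^2\le B\eta$, variation of constants and Gronwall's inequality bound $|p_n|$ and $|q_n|$ by $Be^{\eta n}$. By (D.3), $3x_n^2\le0.4\,\eta^2$ once $\eta n$ exceeds a fixed constant. There the maximum principle compares $p$ with $e^{-3\eta n/4}$. Thus

$$
0<p_n\le Be^{-3\eta n/4},\qquad |q_n|\le Be^{\eta n}. \tag{D.4}
$$

**The continuum limit.** As a function of $s=\eta n$, the sequence $x_n/\eta$ is bounded and has bounded second difference quotients. Along subsequences it converges locally uniformly to a decaying solution $X\ge0$ of $X''=X-X^3$. Hence $X=0$, or $X$ is a translate of $\sqrt2\operatorname{sech}s$.

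The sequences $p_n$ and $q_n$ converge locally uniformly to the solutions $\Psi$ and $\chi$ of $y''=Qy$, where $Q=1-3X^2$, with

$$
\Psi(0)=\chi'(0)=0,\qquad \Psi'(0)=\chi(0)=1.
$$

By (D.4), $\Psi$ decays, which excludes $X=0$. A decaying solution of $y''=Qy$ is a multiple of $X'$, so $X'(0)=0$. The limit is therefore unique:

$$
X=\sqrt2\operatorname{sech}s,\qquad \Psi=\operatorname{sech}s\,\tanh s,\qquad f^*=x_0+x_1=2\sqrt2\,\eta\,(1+o(1)).
$$

**Second derivatives.** Let $y=\partial x/\partial a_m$ along the fold. It satisfies $\mathcal Ly+x_me_m=(\partial f^*/\partial a_m)e_1$. Using the Wronskian of $p$ and $q$, we obtain

$$
y_n=\eta^{-1}x_m\,p_{\max(m,n)}\,q_{\min(m,n)}+\tau p_n
$$

for some $\tau$. Differentiating again and pairing with $p$ gives

$$
p_1f_m''=2p_my_m-6\sum_np_nx_ny_n^2. \tag{D.5}
$$

The lowest eigenvalue of $\mathcal L$ stays zero along the fold, so $p_m^2=6\sum_nx_np_n^2y_n$. This says that $\tau$ maximizes the concave quadratic (D.5).

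At $\tau=0$, the bounds (D.3) and (D.4) give $|y_n|\le Be^{-\eta m/2}$ for all $n$. The coefficient of $\tau^2$ tends to $-6\int_0^\infty X\Psi^3<0$. Hence $|p_1f_m''|\le Be^{-\eta m}$, and dominated convergence gives

$$
\eta\sum_mp_1f_m''\to\int_0^\infty h(\mu)\,d\mu, \tag{D.6}
$$

where

$$
h(\mu)=\max_\tau\Big\{2\Psi(\mu)\,(Y+\tau\Psi)(\mu)-6\int_0^\infty X\Psi\,(Y+\tau\Psi)^2ds\Big\}
$$

and $Y(s)=X(\mu)\,\Psi(\max(\mu,s))\,\chi(\min(\mu,s))$.

**Evaluation.** We have $6X\Psi=Q'/\sqrt2$ and $Q(0)=-5$. Any two solutions of $y''=Qy$ satisfy $Q'yz=(Qyz-y'z')'$. Splitting the integrals at $\mu$ gives

$$
6\!\int\! X\Psi^3=\frac1{\sqrt2},\qquad
6\!\int\! X\Psi^2Y=\frac{X\Psi'}{\sqrt2},\qquad
6\!\int\! X\Psi Y^2=\frac{X^2\,[5\Psi^2+(\chi\Psi)']}{\sqrt2},
$$

with the right sides evaluated at $\mu$. Here we used $\chi\Psi'-\chi'\Psi=1$. Maximizing over $\tau$ and using $(X^2)'=-2\sqrt2X\Psi$, we find

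$$
h=-\frac{(X^2\chi\Psi)'}{\sqrt2}-\frac5{\sqrt2}X^2\Psi^2+\sqrt2\Big(\Psi^2-\frac{X\Psi'}{\sqrt2}\Big)^2.
$$

The first term integrates to zero. With $\sigma=\tanh\mu$, the other two give

$$
\int_0^\infty h\,d\mu=\sqrt2\int_0^1(1-\sigma^2)\big[(3\sigma^2-1)^2-5\sigma^2\big]d\sigma
=\sqrt2\Big(\frac8{21}-\frac23\Big)=-\frac{2\sqrt2}7.
$$

Substituting into (D.2) and (D.6), with $p_1=\eta/2$, yields

$$
\eta^3S_N(\eta)\to\frac{2}{6\cdot2\sqrt2}\Big(-\frac{2\sqrt2}7\Big)=-\frac1{21}.
$$

This proves (7) and completes Theorem 6.

## Appendix E. Upper Bound and Amplitude Estimate

**Upper bound in (8).** We first show that $v_n^*/c$ is nonincreasing on $[0,T/4)$. This property passes from $v$ to $Kv+g(v)+Fe_1c$, since $g(v)/c=(g(v)/v)(v/c)$. By (A.1), it suffices to show that $\mathcal G$ preserves it.

Let $z=\mathcal Gy$ with $y$ even and $y/c$ nonincreasing, and put $W=\dot zc-z\dot c=c^2\,\partial_t(z/c)$. Then

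$$
W(0)=W(T/4)=0,\qquad \dot W=c^2(\Omega^2z/c-y/c).
$$

On a maximal interval where $W>0$, the factor in parentheses would be increasing. Then $\dot W$ could not change from positive to negative, which is impossible because $W$ vanishes at both ends. Hence $W\le0$, as required.

Now put $V=\int v^*c\,\big/\int c^2$ and $\hat g=\int g(v^*)c\,\big/\int c^2$, with integrals over $I$. Projecting (3) gives $(\Omega^2-K)V=\hat g+F^*e_1$. The inverse matrix has positive entries, so $\alpha V_1>\hat g_1+F^*$. By convexity of the cube,

$$
\int(v_1^*)^3c\ \ge\ V_1^3\int c^4+3V_1^2\int c^4\,(v_1^*/c-V_1).
$$

The last integral is nonnegative by Chebyshev's inequality with weight $c^2$, because $c^2$ and $v_1^*/c$ are both nonincreasing in $|t|$. Thus $\hat g_1\ge\frac34k_3V_1^3$. Maximizing $\alpha V_1-\frac34k_3V_1^3$ over $V_1\geq 0$ gives the upper bound.

**Magnetic force.** Differentiation gives

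$$
\phi'''(x)=-3(8x^4-24r^2x^2+3r^4)(x^2+r^2)^{-9/2},
$$

which is negative for $x^2\ge3r^2$. Hence $g'''>0$ for $|u|\le0.82$. Extend $g$ beyond this interval so that (2) holds everywhere.

Let $U=v_n^*(0)$. By concavity, $v_n^*(t)\ge U(1-4|t|/T)$. Test $L_{v^*}\ge0$ with $e_nc$, keeping only $|t|\le T/16$ in the term containing $g'$. This gives

$$
2\cos^2(\pi/8)\,\frac{g(U)-g(3U/4)}U\ \le\ \Omega^2-K_{nn}. \tag{E.1}
$$

The left side increases with $U$. Since $\phi(0.18)>20.61$, $\phi(0.385)<6.12$ and $\phi(1.615)>\phi(1.82)$, it exceeds $0.76$ at $U=0.82$. For $D\le0.1$ and $\Omega\le1.34$, the right side is at most $1.34^2-0.95\,\omega_0^2<0.75$. Hence $U<0.82$, and the extension of $g$ is never used. Finally, $\Omega\ge1.20$ gives $\Omega^2>1.3\,\omega_0^2$, which is the frequency condition of Section 4.

## References

[1] F. Geniet, J. Leon, Energy transmission in the forbidden band gap of a nonlinear chain, Phys. Rev. Lett. 89 (2002) 134102.

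[2] P. Maniadis, G. Kopidakis, S. Aubry, Energy dissipation threshold and self-induced transparency in systems with discrete breathers, Physica D 216 (2006) 121.

[3] H. Susanto, Boundary driven waveguide arrays: supratransmission and saddle-node bifurcation, SIAM J. Appl. Math. 69 (2008) 111; arXiv:0809.3861.

[4] D. Ahmad, T.-Y. Kim, A. Schiffer, J. Yang, H. Susanto, Supratransmission in lattices with purely nonlinear coupling, arXiv:2606.19237.

[5] P.L. Garrido, T. Komorowski, J.L. Lebowitz, S. Olla, Convergent power series for anharmonic chain with periodic forcing, arXiv:2503.23527.

[6] M. Johansson, G. Kopidakis, S. Lepri, S. Aubry, Transmission thresholds in time-periodically driven nonlinear disordered systems, EPL 86 (2009) 10009; arXiv:0812.3620.

[7] B. Yousefzadeh, A.S. Phani, Supratransmission in a disordered nonlinear periodic structure, J. Sound Vib. 380 (2016) 242; arXiv:1510.00058.

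[8] B. Yousefzadeh, A.S. Phani, Energy transmission in finite dissipative nonlinear periodic structures from excitation within a stop band, J. Sound Vib. 354 (2015) 180.

[9] M.G. Crandall, P.H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975) 207.

[10] Y. Il'yasov, On a generalized Collatz–Wielandt formula and finding saddle-node bifurcations, arXiv:2003.12556; On the minimax bifurcation formula, arXiv:2605.17331.

[11] G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976) 697.

[12] M.G. Krein, Foundations of the theory of λ-zones of stability of a canonical system of linear differential equations with periodic coefficients, Amer. Math. Soc. Transl. (2) 120 (1983) 1.

[13] J.F.C. Kingman, A convexity property of positive matrices, Quart. J. Math. 12 (1961) 283.

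[14] V.D. Freilikher et al., Enhanced transmission due to disorder, arXiv:cond-mat/9502116.

[15] B. Kawohl, Rearrangements and Convexity of Level Sets in PDE, Lecture Notes in Mathematics 1150, Springer, 1985.
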